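\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\SM}{{\mathbb S}}
\newcommand{\UM}{{\mathbb U}}
\newcommand{\VM}{{\mathbb V}}
\newcommand{\WM}{{\mathbb W}}
\newcommand{\XM}{{\mathbb X}}
\newcommand{\Dd}{{\cal D}}
\newcommand{\Hh}{{\cal H}}
\newcommand{\Kk}{{\cal K}}
\newcommand{\Mm}{{\cal M}}
\newcommand{\one}{{\bf 1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}

\title{Scattering zippers and their moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A short proof is given of the bijection of Marin and Schulz-Baldes between semi-infinite scattering zippers and matrix-valued probability measures on the unit circle. Each moment of a zipper determines one new reflection coefficient through a linear equation, and convexity forces the solution to be a contraction. Orthogonal polynomials, Weyl discs and the Schur algorithm are not needed. The original statement requires two corrections, both shown to be necessary: the gauge has to be fixed, and the measure has to be non-trivial. If channels are allowed to close, the same argument gives a bijection onto all matrix-valued probability measures.
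\end{abstract}

\section{Zippers and measures}
\label{sec-intro}

A semi-infinite scattering zipper is built from a boundary condition $U\in\mathrm{U}(L)$ and from scattering matrices
$$
S_n\;=\;\begin{pmatrix}\alpha_n&\beta_n\\ \gamma_n&\delta_n\end{pmatrix}\;\in\;\mathrm{U}(2L)\;,\qquad n\geq 2\;,
$$
where $S_n$ couples the sites $n-1$ and $n$ of $\Hh=\ell^2(\{1,2,\ldots\},\CM^L)$. Its operator is the unitary
$$
\UM\;=\;\VM\,\WM\;,\qquad
\VM\;=\;S_2\oplus S_4\oplus\cdots\;,\qquad
\WM\;=\;U\oplus S_3\oplus S_5\oplus\cdots\;.
$$
Let $\pi_n:\CM^L\to\Hh$ be the inclusion of the $n$th site and $P$ the projection-valued measure of $\UM$. The spectral measure of the zipper is $\vartheta(\UM)=\pi_1^*P(\,\cdot\,)\pi_1$. It is a matrix-valued probability measure on $\SM^1$, that is, its values are non-negative $L\times L$ matrices and its total mass is $\one$. The scattering matrices are parametrized by
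\begin{equation}
\label{eq-S}
S_n\;=\;S(\alpha_n,U_n,V_n)\;=\;
\begin{pmatrix}
\alpha_n&(\one-\alpha_n\alpha_n^*)^{\frac12}U_n\\
V_n(\one-\alpha_n^*\alpha_n)^{\frac12}&-V_n\alpha_n^*U_n
\end{pmatrix}\;,
\qquad U_n,V_n\in\mathrm{U}(L)\;.
\end{equation}
We call the $\alpha_n$ the reflection coefficients and $\sigma=(U_n,V_n)_{n\geq2}$ the gauge. Let $\Mm_\sigma(U)$ be the set of zipper operators with boundary condition $U$, gauge $\sigma$ and $\|\alpha_n\|<1$ for all $n$. Let $\Mm(U)$ be the union of these sets over all gauges with $U_n,V_n\in\mathrm{SU}(L)$.

\vspace{.2cm}

Theorem~4 of \cite{MS} states that $\vartheta$ maps $\Mm(U)$ bijectively onto the matrix-valued probability measures. Taken literally, this is false for two reasons. First, the moment $\pi_1^*\UM\pi_1=\alpha_2U$ has norm less than $1$, so that the unit point mass at $1$ is never attained. Second, if all $\alpha_n$ vanish, then $\UM^n$ maps site $1$ to site $2n$ for $n\geq1$, so that $\vartheta(\UM)$ is the normalized Lebesgue measure times $\one$ in every gauge. But the entry $\pi_2^*\UM\pi_1=V_2U$ varies with $V_2\in\mathrm{SU}(L)$ as soon as $L\geq2$.

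Both repairs are implicit in \cite{MS}. Its introduction announces the bijection for a fixed gauge, and its Gram-Schmidt procedure presupposes that the measure is non-trivial, meaning that no non-zero polynomial has norm zero. The following is proved here:

\begin{itemize}
\item For every $U$ and every gauge $\sigma$, the map $\vartheta$ is a bijection from $\Mm_\sigma(U)$ onto the non-trivial matrix-valued probability measures (Theorem~\ref{theo-main}). This determines the range and the fibers of $\vartheta$ on $\Mm(U)$ exactly (Corollary~\ref{coro-fibers}).

\item The resolvents of the finite zippers converge, independently of the right boundary condition. Their limit, which serves to define $\vartheta$ in \cite{MS}, gives the measure defined above (Corollary~\ref{coro-limit}).

\item If the number of channels may decrease along the zipper, one obtains a bijection onto all matrix-valued probability measures (Theorem~\ref{theo-all}).
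\end{itemize}

The proof of Theorem~\ref{theo-main} consists of Lemma~\ref{lem-front} and one induction. Apart from linear algebra, it uses only the spectral theorem and the fact that a measure on $\SM^1$ is determined by its moments.

\vspace{.2cm}

Let us place this in the literature. For $U=U_n=V_n=\one$ the zipper is a CMV matrix \cite{CMV}, and Theorem~\ref{theo-main} is Verblunsky's theorem \cite{Ver} in its matrix version, for which see \cite{DGK,DPS}. Theorem~\ref{theo-all} is a form of the known parametrization by choice sequences \cite{BC}, which was connected to CMV matrices through the Schur algorithm by Arlinski\u{\i} \cite{Arl}. The novelty therefore lies in the proof.

The shortest earlier proof known to us is that of Watkins \cite{Wat} and Simon \cite[Sections~2 and 3]{Sim}. It orthonormalizes two sequences of Laurent monomials in $L^2(\mu)$, shows that two changes of basis are block diagonal, and identifies their blocks. It then follows a wave front in a given CMV matrix in order to prove cyclicity and to recover the coefficients from the bases. The proof in \cite{MS} has the same Gram-Schmidt construction at its core, and is preceded by Weyl theory. Of all these steps we keep only the wave front. The construction of bases from the measure is replaced by the convexity identity \eqref{eq-convex}, and the normalization of matrix polynomials, which is where the gauge causes trouble, never arises.

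The two parts of Lemma~\ref{lem-front} have classical counterparts. Part~(i) is Verblunsky's formula, whose matrix version is derived from the Schur algorithm by Gauntlett and Kimsey \cite[Section~2]{GK}. Here it is read off from the operator, in the spirit of the path counting in \cite{CGVWW}. Part~(ii) corresponds to the product formula for Toeplitz determinants. The view of a coefficient as the position of the next moment within a disc goes back to \cite{Ver}; for matrix measures see \cite{DW}. We have not found the convexity argument that joins the two parts in the literature.

\section{Preliminaries on moments and scattering matrices}

The moments and Toeplitz matrices of a matrix-valued probability measure $\mu$ are
$$
c_n(\mu)\;=\;\int_{\SM^1}\xi^n\,\mu(d\xi)\;,\qquad
T_n(\mu)\;=\;\bigl(c_{k-j}(\mu)\bigr)_{j,k=0,\ldots,n}\;.
$$
One has $c_0=\one$ and $c_{-n}=c_n^*$, so by the density of trigonometric polynomials the $c_n$ with $n\geq1$ determine $\mu$. For $x=(x_0,\ldots,x_n)$ with $x_k\in\CM^L$ and $p(\xi)=\sum_k\xi^kx_k$,
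$$
x^*\,T_n(\mu)\,x\;=\;\int_{\SM^1}p(\xi)^*\,\mu(d\xi)\,p(\xi)\;\geq\;0\;.
$$
The measure is called {\it non-trivial} if $T_n(\mu)>0$ for all $n$. For $L=1$ this means that its support is infinite. If $\mu=\vartheta(\UM)$, then $c_n=\pi_1^*\UM^n\pi_1$, and $T_n$ is the Gram matrix of the columns of $\pi_1,\UM\pi_1,\ldots,\UM^n\pi_1$.

Because $\alpha(\one-\alpha^*\alpha)^{\frac12}=(\one-\alpha\alpha^*)^{\frac12}\alpha$, the matrix \eqref{eq-S} is unitary whenever $\|\alpha_n\|\leq1$. Its blocks $\beta_n$ and $\gamma_n$ are invertible if $\|\alpha_n\|<1$, and singular if $\|\alpha_n\|=1$.

\section{Wave fronts}

In this section the $S_n$ are arbitrary unitaries. Let $\Hh_n\subset\Hh$ consist of the vectors supported on the sites $1,\ldots,n$, with $\Hh_0=\{0\}$. Set
$$
B_n\;=\;\beta_2\cdots\beta_n\;,\qquad
\Gamma_n\;=\;\gamma_n\cdots\gamma_2\,U\;,
$$
so that $B_1=\one$ and $\Gamma_1=U$. A wave that leaves site $1$ and returns after $n$ time steps can reach $S_{n+1}$ in only one way: it travels straight out, is reflected, and travels straight back. This is the content of the first of the following two statements.

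\begin{lemma}
\label{lem-front}
For $n\geq1$, the spectral measure of $\UM$ has the following properties.

\vspace{.1cm}

\noindent{\rm (i)} There is a matrix $m_n$, depending only on $U,S_2,\ldots,S_n$, such that
$$
c_n\;=\;m_n+B_n\,\alpha_{n+1}\,\Gamma_n\;.
$$

\noindent{\rm (ii)} If $\gamma_2,\ldots,\gamma_n$ are surjective, then $\,\rank T_n=\dim\Hh_n+\rank\gamma_{n+1}$.
\end{lemma}

\noindent{\bf Proof.} Write $\XM_n=\VM$ for even $n$ and $\XM_n=\WM$ for odd $n$. The subspace $\Hh_n$ reduces $\XM_n=\XM_{n+2}$, and the restriction to it involves only $U,S_2,\ldots,S_n$. Moreover,
$$
\XM_{n+1}\pi_n\;=\;\pi_n\alpha_{n+1}+\pi_{n+1}\gamma_{n+1}\;,\qquad
\XM_{n+1}^*\pi_n\;=\;\pi_n\alpha_{n+1}^*+\pi_{n+1}\beta_{n+1}^*\;.
$$
Put $Q_n=\XM_2\cdots\XM_n$, with $Q_1=\one$, and consider the waves $f_n=\XM_n\cdots\XM_1\pi_1$ and $g_n=Q_n^*\pi_1$. They satisfy $f_{n+1}=\XM_{n+1}f_n$ and $g_{n+1}=\XM_{n+1}^*g_n$. As $\Hh_{n-1}$ reduces $\XM_{n+1}$, induction gives
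\begin{equation}
\label{eq-front}
f_n\;=\;f_n'+\pi_n\Gamma_n\;,\qquad g_n\;=\;g_n'+\pi_nB_n^*\;,
\end{equation}
where $f_n'$ and $g_n'$ take values in $\Hh_{n-1}$ and depend only on $U,S_2,\ldots,S_n$. Cutting the product $\UM^n=\VM\WM\cdots\VM\WM$ after its first $n-1$ factors shows
\begin{equation}
\label{eq-cut}
\UM^n\pi_1\;=\;Q_n\,f_{n+1}\;.
\end{equation}

(i) By \eqref{eq-cut}, $c_n=g_n^*\,\XM_{n+1}f_n$. Insert \eqref{eq-front}. The mixed terms vanish because $\Hh_{n-1}$ reduces $\XM_{n+1}$. This leaves $m_n=(g_n')^*\,\XM_{n+1}f_n'$ and $B_n\alpha_{n+1}\Gamma_n$.

\vspace{.1cm}

(ii) Let $\Kk_k$ be the span of the columns of $\pi_1,\UM\pi_1,\ldots,\UM^k\pi_1$, so that $\rank T_n=\dim\Kk_n$. Suppose that $\Kk_{k-1}=Q_k\Hh_k$, as is the case for $k=1$. Then \eqref{eq-cut} and \eqref{eq-front} give
\begin{equation}
\label{eq-span}
\Kk_k\;=\;Q_k\bigl(\Hh_k+\Ran f_{k+1}\bigr)\;=\;Q_k\bigl(\Hh_k\oplus\pi_{k+1}\Ran\Gamma_{k+1}\bigr)\;.
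\end{equation}
For $k<n$ the matrix $\Gamma_{k+1}$ is surjective, so $\Kk_k=Q_k\Hh_{k+1}=Q_{k+1}\Hh_{k+1}$ and the induction continues. Hence \eqref{eq-span} holds for $k=n$, and there $\Ran\Gamma_{n+1}=\Ran\gamma_{n+1}$.
\hfill$\Box$

\vspace{.2cm}

For even $N$ and $V\in\mathrm{U}(L)$, the finite zipper $\UM_N(V)$ of \cite{MS} is obtained by replacing $S_{N+1}$ with $V\oplus\one$ and restricting to the subspace $\Hh_N$, which then reduces the operator. The next result identifies $\vartheta$ with the map of the same name in \cite{MS}.

\begin{coro}
\label{coro-limit}
Let $\mu=\vartheta(\UM)$ and $F^z_N(V)=\imath\,\pi_1^*(\UM_N(V)-z)^{-1}(\UM_N(V)+z)\pi_1$. For $|z|<1$,
$$
\left\|\,F_N^z(V)\,-\,\imath\int_{\SM^1}\frac{\xi+z}{\xi-z}\;\mu(d\xi)\,\right\|\;\leq\;\frac{4\,|z|^N}{1-|z|}\;.
$$
\end{coro}

\noindent{\bf Proof.} Both terms have the form $\imath\,(\one+2\sum_{n\geq1}z^nc_n^*)$, with the moments of $\UM_N(V)$ and of $\UM$ respectively. All these moments have norm at most $1$, and by Lemma~\ref{lem-front}(i) they agree for $n<N$.
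\hfill$\Box$

\section{The bijection}

\begin{theo}
\label{theo-main}
Fix $U\in\mathrm{U}(L)$ and a gauge $\sigma$. The map $(\alpha_n)_{n\geq2}\mapsto\vartheta(\UM)$ is a bijection from the sequences with $\|\alpha_n\|<1$ onto the non-trivial matrix-valued probability measures on $\SM^1$. In particular, $\vartheta$ maps $\Mm_\sigma(U)$ bijectively onto these measures.
\end{theo}

\noindent{\bf Proof.} If $\|\alpha_n\|<1$ for all $n$, then every $T_n$ has full rank by Lemma~\ref{lem-front}(ii), so $\vartheta(\UM)$ is non-trivial.

Now let $\mu$ be non-trivial. By Lemma~\ref{lem-front}(i), the moments $c_1,\ldots,c_{n-1}$ of a zipper depend only on $\alpha_2,\ldots,\alpha_n$. Suppose that exactly one choice of strict contractions $\alpha_2,\ldots,\alpha_n$ makes these moments equal to those of $\mu$. For $n=1$ this is an empty hypothesis. As $B_n$ and $\Gamma_n$ are invertible, the only value of $\alpha_{n+1}$ that can also reproduce $c_n(\mu)$ is
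$$
\alpha\;=\;B_n^{-1}\bigl(c_n(\mu)-m_n\bigr)\,\Gamma_n^{-1}\;.
$$
It remains to show that $\|\alpha\|<1$. If not, set $t=\|\alpha\|^{-1}\in(0,1]$. For $s\in\{0,t\}$ let $\nu_s$ be the spectral measure of the zipper with coefficients $\alpha_2,\ldots,\alpha_n,s\alpha,0,0,\ldots\,$. Its moments of order less than $n$ are those of $\mu$, and $c_n(\nu_s)=(1-s)\,m_n+s\,c_n(\mu)$. Therefore
\begin{equation}
\label{eq-convex}
T_n(\nu_t)\;=\;(1-t)\,T_n(\nu_0)\,+\,t\,T_n(\mu)\;.
\end{equation}
The right-hand side is positive definite. The left-hand side is singular by Lemma~\ref{lem-front}(ii), since $\|t\alpha\|=1$ makes $\gamma_{n+1}$ singular. This contradiction completes the induction. Hence exactly one sequence reproduces all moments of $\mu$, and thus $\mu$ itself.
\hfill$\Box$

\begin{coro}
\label{coro-fibers}
The range of $\vartheta$ on $\Mm(U)$ is the set of non-trivial measures. The fiber over each of them contains exactly one element of $\Mm_\sigma(U)$ for every gauge $\sigma$ with entries in $\mathrm{SU}(L)$. The map $\vartheta$ is injective on $\Mm(U)$ if and only if $L=1$.
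\end{coro}

\noindent{\bf Proof.} Apply Theorem~\ref{theo-main} to each gauge. For $L=1$ there is only one such gauge, and for $L\geq2$ injectivity fails by the second example in Section~\ref{sec-intro}.
\hfill$\Box$

\vspace{.2cm}

\noindent{\bf Remark} Instead of fixing the gauge, one can pass to equivalence classes. Let $D=\bigoplus_nD_n$ and $D'=\bigoplus_nD_n'$ be site-diagonal unitaries with $D_1=D_1'=\one$. Replacing $\VM$ by $D\VM D'^*$ and $\WM$ by $D'\WM D^*$ turns $\UM$ into $D\UM D^*$ and changes neither $U$ nor the measure. With $(a,b)=(D,D')$ for even $n$ and $(a,b)=(D',D)$ for odd $n$, the new scattering matrices are
$$
S\bigl(a_{n-1}\alpha_nb_{n-1}^*\,,\;a_{n-1}U_nb_n^*\,,\;a_nV_nb_{n-1}^*\bigr)\;.
$$
Choosing $a_n$ and $b_n$ successively, one reaches any prescribed gauge. By Theorem~\ref{theo-main}, two elements of $\Mm(U)$ thus have the same measure if and only if they are conjugate by such a $D$.
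\hfill$\diamond$

\section{Closing channels and the remaining measures}

To reach all measures, one admits coefficients of norm $1$ and discards the channels that are totally reflected. Let $\alpha$ be a contraction on $\CM^\ell$, $0\leq\ell\leq L$, and set $r=\rank(\one-\alpha^*\alpha)$. Choose $\gamma:\CM^\ell\to\CM^r$ with $\gamma^*\gamma=\one-\alpha^*\alpha$ and complete the isometry $\binom{\alpha}{\gamma}$ to a unitary
$$
S_n(\alpha)\;=\;\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}
\qquad\mbox{on }\;\CM^\ell\oplus\CM^r\;.
$$
Then $\gamma$ is surjective. Also $\beta$ is injective, because $\beta\beta^*=\one-\alpha\alpha^*$ has rank $r$. We fix one such completion for each $n$ and $\alpha$, taking $S_n(\alpha)=S(\alpha,U_n,V_n)$ when $\ell=r=L$.

Call $(\alpha_n)_{n\geq2}$ {\it admissible} if $\alpha_{n+1}$ is a contraction on $\CM^{L_n}$ for all $n\geq1$, where $L_1=L$ and $L_{n+1}=\rank(\one-\alpha_{n+1}^*\alpha_{n+1})$. The boundary condition $U$ and the matrices $S_n(\alpha_n)$ then define a zipper $\UM=\VM\WM$ on $\bigoplus_n\CM^{L_n}$. It is finite if some $L_n$ vanishes, and it lies in $\Mm_\sigma(U)$ if $L_n=L$ for all $n$. The proof of Lemma~\ref{lem-front} does not use that the sites have equal dimension. So part~(i) holds with $B_n$ injective and $\Gamma_n$ surjective, and part~(ii) reads
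\begin{equation}
\label{eq-rank}
\rank T_n\;=\;L_1+\cdots+L_{n+1}\;.
\end{equation}

\begin{theo}
\label{theo-all}
The map $(\alpha_n)_{n\geq2}\mapsto\vartheta(\UM)$ is a bijection from the admissible sequences onto the set of all matrix-valued probability measures on $\SM^1$.
\end{theo}

\noindent{\bf Proof.} Let $\mu$ be arbitrary, and suppose that $\alpha_2,\ldots,\alpha_n$ reproduce its moments of order less than $n$. As before, it suffices to show that $\Delta=c_n(\mu)-m_n$ equals $B_n\alpha\Gamma_n$ for exactly one contraction $\alpha$ on $\CM^{L_n}$. Let $\nu_0$ be the spectral measure of the continuation by zeros.

Take $x=(x_0,\ldots,x_{n-1})$ in the kernel of $T_{n-1}=T_{n-1}(\mu)=T_{n-1}(\nu_0)$. The non-negative forms $T_n(\mu)$ and $T_n(\nu_0)$ vanish on $(0,x)$ and on $(x,0)$, so these vectors lie in both kernels. The difference of the two matrices has only the corner entries $\Delta$ and $\Delta^*$. Hence $\Delta$ belongs to
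$$
\Dd\;=\;\bigl\{\,A\in\mathrm{Mat}(L,\CM)\;\big|\;Ax_{n-1}=0\;\mbox{ and }\;A^*x_0=0\;\mbox{ for all }x\in\Ker T_{n-1}\,\bigr\}\;.
$$
On $\Ker T_{n-1}$, each of the maps $x\mapsto x_{n-1}$ and $x\mapsto x_0$ has a kernel isomorphic to $\Ker T_{n-2}$, read as $\{0\}$ for $n=1$. By \eqref{eq-rank} both maps have rank $L-L_n$, and so $\dim\Dd=L_n^2$. The argument just given for $\mu$ also applies to the spectral measure of a continuation by any contraction $\alpha$, and shows that $B_n\alpha\Gamma_n\in\Dd$. The injective linear map $\alpha\mapsto B_n\alpha\Gamma_n$ therefore sends $\mathrm{Mat}(L_n,\CM)$ into $\Dd$, and onto $\Dd$ by dimension. Thus $\Delta=B_n\alpha\Gamma_n$ for a unique matrix $\alpha$.

Suppose that $\|\alpha\|>1$ and define $t=\|\alpha\|^{-1}<1$ and $\nu_t$ as in the proof of Theorem~\ref{theo-main}. Then \eqref{eq-convex} gives $T_n(\nu_t)\geq(1-t)\,T_n(\nu_0)\geq0$, whence $\rank T_n(\nu_t)\geq\rank T_n(\nu_0)$. This contradicts \eqref{eq-rank}, because $L_{n+1}<L_n$ for $\nu_t$, while $L_{n+1}=L_n$ for $\nu_0$.
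\hfill$\Box$

\end{document}
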